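# Private cheap talk is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract** I study one round of cheap talk between a sender with state-independent preferences and receivers whom she can address privately. Envelope formulas give her best equilibrium payoff when there is one receiver, or when her utility is separable across receivers. I show that no computable formula exists in general. In finite games with two identical receivers and a symmetric, strictly increasing sender utility, it is undecidable whether her best payoff is zero or one. Improving on babbling can require infinitely many messages. The benefit from an excess audience and the value of an arbitrarily large audience are uncomputable as well. With more receivers, two states suffice for undecidability. When receivers randomize independently, the values of finite rational games are exactly the upper semicomputable real numbers.

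**Keywords** Cheap talk · Multiple audiences · Undecidability

**JEL classification** C72 · D82 · D83 · C63

---

A lobbyist meets two legislators in separate offices. A founder pitches to two investors, and neither hears what the other is told. In each case, the worth of one listener's response depends on what the other does. How much can the speaker gain, if she can neither commit nor prove what she says? This paper shows that no algorithm answers this question, even with finitely many states and actions.

The known special cases suggest otherwise. Suppose that the sender (she) has transparent motives, so that her utility does not depend on the state. With one receiver (he), her best equilibrium payoff is the quasiconcave envelope of her value function (Lipnowski and Ravid, 2020). Salcedo (2019) considers many receivers and a sender who cares only about the highest actions. For monotone, separable utility, he obtains a formula that combines this envelope with a maximization over attainable beliefs. He closes by asking for the value of a large audience in general settings. I show that no computable answer is possible once separability is dropped.

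To see the mechanism, suppose that there are two receivers and that one "quiet" state has probability 2/3. A receiver acts only if he gives that state probability at most 1/2, and the sender needs somebody to act. She can just manage it, by activating one receiver in the quiet state and both in every other state.

Now take a message that leaves the first receiver unsure between two other states. It must be sent in both, so it needs a companion message for the second receiver in each. The companions need companions in turn, and the chain may never close. Moreover, the sender can secretly pair any message understood by one receiver with any message understood by the other. Equilibrium requires that none of these pairs be profitable. I design payoffs so that the chain runs through all tuples of natural numbers, and a profitable pair is a solution of a given Diophantine equation.

The main result is that a sender's best payoff cannot be computed, or even approximated, in games with two receivers (Theorem 4). These games keep Salcedo's identical receivers, transparent motives, monotone and anonymous sender preferences, and absence of externalities. Large audiences do not remove the difficulty (Proposition 5). Without a sunspot, I also determine exactly which numbers are values of finite games (Theorem 6). Section 4 shows that a binary state suffices when there are more receivers (Theorem 7).

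The study of cheap talk begins with Crawford and Sobel (1982), and Chakraborty and Harbaugh (2010) analyze transparent motives. Farrell and Gibbons (1989) and Goltsman and Pavlov (2011) compare public and private talk with two audiences when the sender's utility is additive. Habu (2023) studies the design of audiences. With commitment, a finite problem is a linear program (Kamenica and Gentzkow, 2011; Arieli and Babichenko, 2019). The same holds with a mediator (Myerson, 1982).

The strongest earlier negative result that I know is due to Babichenko, Talgam-Cohen, Xu, and Zabarnyi (2024). They show that approximating the sender's value is NP-hard with one receiver and state-dependent preferences. They also show that as many messages as states suffice there, so their problem is decidable. With a second receiver, both the bound on messages and decidability fail.

Several ingredients come from earlier work. My counting arguments are tight cases of the likelihood-ratio bound in Salcedo's Lemma 1. The chain of messages resembles that of Rubinstein (1989). The construction with a sunspot simulates a probabilistic automaton. The emptiness problem for such automata is a classical undecidable problem (Paz, 1971; Rote, 2024), and encoding polynomials in them is a known technique (see Bell, 2019). What is new is that equilibrium conditions alone force the computation to take place.

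## 1. Model

I use the model of Salcedo (2019) with finite primitives. There are $n$ receivers, a finite set of states $\Theta$ with prior $\pi_0$, and a finite set of actions $A\subset\mathbb R$. Receiver $r$ has utility $u_R(a_r,\theta)$. The sender has utility $u_S(a_1,\dots,a_n)$. All probabilities and utilities in this description are rational.

The sender observes the state. She chooses a public message $m_0\in[0,1]$ and private messages $m_r^p\in[0,1]$. Receiver $r$ sees $m_r=(m_0,m_r^p)$. Then $\omega=(\omega_1,\dots,\omega_n)$ is drawn uniformly from $[0,1]^n$, and the receivers act. I consider two versions.

- In the *standard model*, receiver $r$ sees only $\omega_r$, so receivers mix independently.
- In the *sunspot model*, which is Salcedo's, every receiver sees $\omega$.

An *equilibrium* consists of measurable strategies and beliefs $\beta_r(m_r)\in\Delta\Theta$ such that:

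1. Beliefs are versions of the conditional distribution of the state.
2. After every message, each receiver takes only actions that are optimal at his belief.
3. Almost surely, the sender chooses a message profile that maximizes her expected utility.

The maximum in the third condition does not depend on the state. It is the *equilibrium payoff* $v$. The *value* $v^*$ is the supremum of equilibrium payoffs. The equilibria that I construct do not use the public message, so the negative results also hold when only private messages are available.

### 1.1. Computability

Let $\mathbb N=\{0,1,\dots\}$. I use the theorem of Davis, Putnam, and Robinson (1961) and Matiyasevich (1970). It states that for every computably enumerable set $S\subseteq\mathbb N^j$ there is an integer polynomial $P$ such that

$$s\in S\iff P(s,k)=0\text{ for some }k\in\mathbb N^d .$$

Apply it to the set of halting programs $e$, and let $F_e(k)=P(e,k)^2-1$. These polynomials have a fixed number of variables and bounded degree, and

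$$F_e\ge0\text{ on }\mathbb N^d\iff e\text{ does not halt.}\tag{1}$$

A real number is *upper semicomputable* if the set of rationals strictly above it is computably enumerable.

## 2. Chains of messages

This section separates the argument into two parts. Lemma 1 turns a system of bilinear conditions into a game. Lemmas 2 and 3 turn a polynomial into such a system. Proofs are collected in the appendix.

**Definition 1** A *scheme* has three components.

1. A finite directed graph, whose vertices are called *blocks*. Each block is on the *left* or the *right*, and arcs join opposite sides. Every block can be reached from a *root* $O$, which has no predecessor. The root has at least two successors. One of them, $T_0$, has no other predecessor.
2. For each block, its own finite nonempty set of *proper* labels and one *null* label $\bot$.
3. A rational number $W(\ell,\ell')=W(\ell',\ell)$ for each pair of labels on opposite sides. It is zero when both labels are null, and for all labels of the pair $(O,T_0)$.

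A *path* $w$ is a finite directed walk from the root, possibly of length zero. Its block and side are those of its endpoint. A *child* of $w$ extends it by one arc.

**Definition 2** A *solution* assigns to each path $w$ a random label $x_w$ of its block, with $\Pr(x_w\ne\bot)>0$, so that

$$\mathbb E\,W(x_w,x_{w'})\ge0\quad\text{for all }w,w'\text{ on opposite sides},$$

with equality when $w'$ is a child of $w$. In the standard model, the left variables must be independent of the right variables. The solution has *level* $v$ if $\Pr(x_w\neq\bot)=v$ for every $w$.

Paths will be messages, and the random labels will be responses to them. The inequalities rule out deviations. The equalities make the sender indifferent among the pairs that she actually sends.

The game associated with a scheme has an *idle* action $o$ and an auxiliary action $h$. Every other action carries a label and so belongs to a block. Each proper label is carried by two *proper actions*, and each null label by several *null actions*. Call $\phi:A\to\mathbb Q$ and a symmetric $C:A^2\to\mathbb Q_{\geq 0}$ *admissible* if

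- $\phi(o)=0$ and $\phi\le0$ on null actions, and
- $C(a,a')=0$ unless $a$ and $a'$ belong to blocks on opposite sides.

With two receivers, the sender's utility is

$$g(a,a')=\phi(a)+\phi(a')-C(a,a').\tag{2}$$

With more receivers, it is $g(a,a')$ if the profile is a permutation of $(a,a',o,\dots,o)$. It is $\min g$ if three or more receivers are not idle.

**Lemma 1** *From the graph and labels of a scheme one can compute $A$, $\Theta$, $\pi_0$, and $u_R$ such that the following holds in either model, for all $n\ge2$ and all admissible $(\phi,C)$. Babbling yields zero. A number $v>0$ is an equilibrium payoff if and only if each path $w$ can be assigned a random action $y_w$ of its block with*

$$\mathbb E\,\phi(y_w)=v,\qquad \mathbb E\,C(y_w,y_{w'})\ge v\ \text{ for }w,w'\text{ on opposite sides},\tag{3}$$

*and with equality when $w'$ is a child of $w$. In the standard model, the two sides are required to be independent. An equilibrium with finitely many private messages yields only finitely many distinct $y_w$.*

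The main obstacle in the standard model is that one equality seems too weak to determine a mixed action with many coordinates. The next example shows how the inequalities help.

*Example 1* Let the proper labels of a block be a basis of a space of polynomials. A random label $x$ defines a linear functional on that space by $\langle x,\ell\rangle=\Pr(x=\ell)$. Suppose that the space contains $1$, $q$, and $q^2$, and let $j$ be an integer. The products

$$(q-j)(q-j+1)\quad\text{and}\quad(q-j)(q-j-1)\tag{4}$$

have sum $2(q-j)^2$ and difference $2(q-j)$. If $x$ gives both a nonnegative value, then $\langle x,(q-j)^2\rangle\ge0$. Equality makes both values zero, and so forces

$$\langle x,q\rangle=j\langle x,1\rangle,\qquad\langle x,q^2\rangle=j^2\langle x,1\rangle.\tag{5}$$

For instance, take the labels $1,z,z(z-1)$, with $q=z$ and $j=3$. The three probabilities must then be in the ratio $1:3:6$. The inequalities exclude no integer, because a product of consecutive integers is never negative.

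**Lemma 2** *Let $F,G$ be integer polynomials in $d$ variables of degree at most $2D$, with $d,D\ge1$. One can compute a scheme, whose graph and labels depend only on $(d,D)$, such that in the standard model:*

1. *There is a solution of level $v\in(0,1]$ if and only if $vF+(1-v)G\ge0$ on $\mathbb N^d$.*
2. *If $G=0$ and there is any solution, then $F\ge0$ on $\mathbb N^d$.*

**Lemma 3** *For $F$ as above, one can compute a scheme, whose graph and labels depend only on $(d,D)$, such that the following holds in the sunspot model. There is a solution of level one if $F\ge0$ on $\mathbb N^d$, and there is no solution otherwise.*

## 3. The value of private communication

### 3.1. Two receivers

**Theorem 4** *In either model, there are fixed $\Theta$, $\pi_0$, $A\subset\mathbb Z$, and $u_R$ with the following property. From any program $e$ one can compute a symmetric, strictly increasing utility*

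$$u_S(a_1,a_2)=a_1+a_2-C_e(a_1,a_2),\qquad 0\le C_e\le 3/2,$$

*such that babbling yields zero and*

$$v^*=\begin{cases}0&\text{if }e\text{ halts},\\ 1&\text{otherwise.}\end{cases}$$

*In the second case the value is attained, and every equilibrium with a positive payoff uses infinitely many private messages.*

Thus no algorithm decides whether talk helps the sender, and none approximates $v^*$ in this family with error below $1/2$. Equilibria with finitely many messages need not come close to the value.

Separability fails only through the bounded term $C_e$. The proof allows the actions to be spaced as widely as one likes. This term can therefore be arbitrarily small compared with the effect of changing one action.

The theorem rules out any general formula of the familiar kind. Concave envelopes, quasiconcave envelopes, and maxima over attainable beliefs can all be expressed in the first-order theory of the real numbers. Any finite composition of them can be evaluated by the procedure of Tarski (1951).

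### 3.2. Large audiences

Salcedo's sender cares only about the $n_0$ highest actions, and she has an *excess audience* when $n>n_0$. I measure its *benefit* by the value with $n$ receivers minus the value with $n_0$ receivers, holding her utility over those $n_0$ actions fixed.

**Proposition 5** *The following statements hold in either model.*

1. *Apply the utility of Theorem 4 to the two highest actions. For every $n\ge5$, the benefit from the excess audience is $2\max A$ if $e$ halts, and $2\max A-1$ otherwise.*
2. *From $e$ one can compute an environment and a sender utility over the three highest actions such that, for every $n\ge3$, the value is zero if $e$ halts and one otherwise.*

By the first part, the benefit is uncomputable even under monotone preferences. By the second, whose utility is not monotone, the limit of the value as the audience grows is uncomputable.

### 3.3. Which numbers are values?

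With one receiver and transparent motives, the value of a finite game is one of the finitely many numbers $u_S(a)$. The next theorem describes all possible values with more receivers.

**Theorem 6** *In the standard model, a real number is the value of some finite game if and only if it is upper semicomputable. Two receivers and a symmetric sender utility suffice. Moreover, the value of every finite game is attained, and one algorithm computes from the game a sequence of rational upper bounds converging to it.*

For example, one game with rational payoffs has value $\pi$. Another has the uncomputable value $1-\sum_{e\text{ halts}}2^{-e-1}$. The upper bounds come from finite families of linear programs. By Theorem 4, they have no computable rate of convergence. Together, the two theorems show that deciding whether $v^*\ge1$ in the standard model is $\Pi^0_1$-complete.

## 4. Extension to a binary state

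The games of Theorem 4 have many states. Additional receivers can take their place.

**Theorem 7** *In either model, there are fixed $n$, $A$, and $u_R$, with two equally likely states, such that the following holds. From any program $e$ one can compute a state-independent utility $u_S$ whose value is zero if $e$ halts and one otherwise.*

The receivers are still identical, but $u_S$ is no longer symmetric. There is one receiver for each block. The sender must persuade someone on the left that state 1 is likely, and someone on the right that state 0 is likely. The required beliefs are the most extreme ones that are attainable in Salcedo's sense. This leaves her only one pattern of communication, and that pattern generates the chain.

## 5. Closing remarks

A mediator can restrict the combinations of messages that reach an audience. A sender who talks privately can use every combination. Her incentive constraints therefore range over the product of the receivers' vocabularies, while Bayes' rule can force these vocabularies to be infinite. Together, the two facts are enough to express the halting problem.

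The constructions use exact indifferences and mixed responses. They say nothing about generic payoffs. I also leave open whether the limit value is computable when the sender's utility is a continuous function of the empirical distribution of actions, and whether values in the sunspot model are always upper semicomputable.

## A. Proofs

### A.1. Preliminaries

An *outcome* is a pair $(\theta,\mathbf m)$ of a state and a message profile. The following standard common-belief argument disposes of null sets.

**Lemma 8** *In any equilibrium, every probability-one event $E$ of outcomes contains a probability-one event $E^*$ with this property. If $(\theta,\mathbf m)\in E^*$ and $\beta_r(\theta'|m_r)>0$, then some $(\theta',\mathbf m')\in E^*$ has $m_r'=m_r$.*

*Proof.* Take regular conditional distributions $\Pr(\cdot|m_r)$ over outcomes. Almost surely, each is concentrated on outcomes in which $r$ sees $m_r$, and has marginal $\beta_r(m_r)$ on states. Let $E_0$ be the part of $E$ where this holds for all $r$. Define

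$$E_{i+1}=E_i\cap\bigcap_r\{\Pr(E_i|m_r)=1\},\qquad E^*=\bigcap_iE_i .$$

Every $E_i$ has probability one. On $E^*$ we have $\Pr(E^*|m_r)=1$ for all $r$, which gives the claim. ∎

I build receiver utilities from the quadratic scoring rule of Brier (1950). An action's utility is specified by its expected value, an affine function of the belief $p$. Fix finitely many distinct rational beliefs, and a rational $\eta\in(0,1)$ smaller than every squared distance between them. For each such belief $\bar p$, a *proper action at $\bar p$* has utility

$$f_{\bar p}(p)=2\bar p\cdot p-\|\bar p\|^2=\|p\|^2-\|p-\bar p\|^2 .$$

For each state $\theta$ there is a *null action at $\bar p$*, with utility $f_{\bar p}(p)+\eta\,(p(\theta)-\bar p(\theta))$. All these utilities lie in $(-2,2)$. Among these actions, two properties hold.

- **(P1)** A proper action at $\bar p$ is optimal only at $\bar p$. Indeed, if $p\ne\bar p$, then $p(\theta)>\bar p(\theta)$ for some $\theta$.
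- **(P2)** At $\bar p$, the optimal actions are exactly the proper and null actions at $\bar p$. This follows from the choice of $\eta$.

### A.2. Chains of messages

*Proof of Lemma 1.* The states are the blocks other than $O$, together with a quiet state $0$. Let $\delta=1/(2b)$, where $b$ is the number of blocks, and write $|w|$ for the length of a path. Set

$$\pi_0(0)=\frac23,\qquad \pi_0(B)=c\sum_{w\text{ ending in }B}\delta^{|w|},$$

where $c$ makes the total equal to one. There are at most $b^t$ paths of length $t$, so the sums converge. They are entries of $(I-\delta\Gamma)^{-1}$, where $\Gamma$ is the adjacency matrix. Hence the prior is rational and computable. It has full support because every block is reachable.

For each block $B$, let $p_B$ give probability $1/2$ to state $0$. It spreads the rest in proportion to the following weights: $1$ on state $B$ if $B\ne O$, and $\delta$ on each successor of $B$. These beliefs are distinct. For $B\neq O$, state $B$ is the unique most likely state other than $0$, whereas under $p_O$ there is a tie.

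The actions of block $B$ are two proper actions at $p_B$ for each proper label, and the null actions at $p_B$. The utilities of $o$ and $h$ are $24p(0)-14$ and $34-72p(0)$. Consequently:

- $o$ is uniquely optimal if $p(0)\ge2/3$, and is not optimal if $p(0)\le1/2$.
- $h$ is uniquely optimal if $p(0)\le4/9$, and is not optimal if $p(0)\ge1/2$.

Properties (P1) and (P2) continue to hold. Under babbling everybody is idle, and the payoff is zero.

*Sufficiency.* Suppose that (3) holds. Use the left paths as messages for receiver 1 and the right paths as messages for receiver 2. A receiver who is not sent a path is sent a blank message.

For each path $w$ and each child $w'$, ending in $B'$, let $c\delta^{|w'|}$ be the joint probability that the state is $B'$ and the pair $w,w'$ is sent. Let $\rho_w$ be the total probability that $w$ is sent in this way, either as a parent or as a child. With joint probability $\rho_w$, the state is $0$ and $w$ is sent alone. Since $\sum_w\rho_w=2/3$, these probabilities agree with the prior.

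The posterior after a path ending in $B$ is $p_B$. By (P2), it is optimal to respond to $w$ with $y_w$. The countable family $(y_w)$ can be generated from $\omega$. In the standard model, its two sides are generated from $\omega_1$ and $\omega_2$.

The blank message reveals state $0$ to receivers 1 and 2, and leaves any other receiver with the prior. Hence it induces $o$. Unused private messages are treated as blank, and the public message is ignored.

Sending no path yields $0$, and sending one yields $v$. Sending two yields $2v-\mathbb E\,C\le v$, with equality for a parent and its child. This is an equilibrium with payoff $v$.

*Necessity.* Fix an equilibrium with payoff $v>0$. Call a receiver's message *active* if $h$ or some proper action is optimal at its belief. An active message has $\beta_r(0|m_r)\le1/2$ and never induces $o$. An inactive message induces only idle and null actions. Let $N$ be the number of active messages sent.

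*Step 1: Counting.* If $N=0$, the sender's payoff is at most zero. If $N\ge3$, it is $\min g\le0$. Hence $1\le N\le2$ almost surely. Let $Y=1$ in state $0$ and $Y=-1$ otherwise. By Bayes' rule,

$$\mathbb E\big[\mathbf 1\{m_r\text{ active}\}\,Y\,\big|\,m_r\big]=\mathbf 1\{m_r\text{ active}\}\,\big(2\beta_r(0|m_r)-1\big)\le0.\tag{6}$$

Thus $\mathbb E[NY]\le0$. The bounds on $N$ give $\mathbb E[NY]\ge\frac23-2\cdot\frac13=0$, so equality holds throughout. Almost surely, $N=1$ in state $0$, $N=2$ in every other state, and each active message has $\beta_r(0|m_r)=1/2$. By (P1) and (P2), such a message has belief $p_B$ for some $B$ and induces only actions of $B$. Call $B$ its block.

Since (6) holds with equality, $\mathbb E[NY|m_0]=0$. It follows that $\Pr(0|m_0)=2/3$ almost surely. Each receiver's beliefs average to this number, conditional on $m_0$. So, for almost every $m_0$, each receiver has a private message with $\beta_r(0|m_r)\ge2/3$. That message makes him idle for sure.

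Apply Lemma 8 to a probability-one event on which all these statements hold and the sender's profile yields $v$. If the equilibrium uses finitely many private messages, require also that only those are sent. Choose an outcome in $E^*$ with state $T_0$, and fix its public message. From now on, consider only outcomes in $E^*$ with this public message, and only active messages that occur in them. Identify each active message with the random action that it induces.

*Step 2: Single messages.* Let $y$ be active. The sender can send $y$ and make everybody else idle, so $\mathbb E\,\phi(y)\le v$. By Lemma 8, $y$ also occurs in state $0$, where all other receivers take idle or null actions. By admissibility, the payoff there is at most $\phi(y)$ for every $\omega$. Hence $\mathbb E\,\phi(y)=v$.

*Step 3: Pairs.* Let $y,y'$ be active messages of different receivers. Sending them and making the rest idle yields $2v-\mathbb E\,C(y,y')$. Therefore $\mathbb E\,C(y,y')\ge v>0$. In particular, their blocks are on opposite sides.

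If $y$ and $y'$ occur in the same outcome, the payoff there is at most $g(y,y')$ for every $\omega$. In that case $\mathbb E\,C(y,y')=v$.

*Step 4: Building the family.* The chosen outcome has one left and one right active message. An active message of a third receiver would have to be opposite to both, which is impossible. By Step 3, one of the two receivers has all the left messages, and the other has all the right messages.

Only $p_O$ and $p_{T_0}$ give positive probability to state $T_0$. Hence one of the two messages has block $O$. Assign it to the path of length zero.

Suppose that $y_w$ has block $B$, and take an arc from $B$ to $B'$. Since $p_B(B')>0$, the message $y_w$ occurs in an outcome with state $B'$. The other active message in that outcome gives positive probability to state $B'$, because almost surely every belief gives positive probability to the true state, and this too can be required on $E^*$. Its block is therefore $B'$ or a predecessor of $B'$. The predecessors are on the same side as $B$, so its block is $B'$. Assign it to the corresponding child of $w$.

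Steps 2 and 3 give (3). In the standard model, the two sides depend on different coordinates of $\omega$ and so are independent. The last assertion of the lemma holds because the public message is fixed. ∎

The schemes of Lemmas 2 and 3 share a skeleton. The blocks $O,Z_1,Z_2,Z_4$ are on the right, and $T_0,T_1,Z_0,Z_3$ are on the left. The arcs are

$$O\to T_0,T_1,Z_0,\qquad Z_0\to Z_1,Z_2,\qquad Z_1,Z_2\to Z_3,\qquad Z_3\to Z_4\to Z_0 .$$

Each of $O,T_0,T_1$ has the single proper label $1$. Entries of $W$ that are not specified are zero.

Define $\sigma_1(k)=(k_1+1,k_2,\dots,k_d)$ and $\sigma_2(k)=(k_2,\dots,k_d,k_1)$. Give each path $w$ ending in a $Z$-block a point $k(w)\in\mathbb N^d$, by starting at $0$ and applying $\sigma_i$ whenever the path uses the arc $Z_0\to Z_i$. Every point of $\mathbb N^d$ equals $k(w)$ for some path ending in $Z_4$.

*Proof of Lemma 2.* The proper labels of each $Z$-block are the monomials in $k$ of degree at most $2D$. Let $Q$ be the set of sums of two monomials of degree at most $D$, not necessarily distinct. Each $q\in Q$ maps $\mathbb N^d$ into $\mathbb N$. By polarization, the squares $q^2$ span all polynomials of degree at most $2D$.

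Add *ruler* blocks $R_1,\dots,R_L$, where $L\ge\max\{8,2|Q|\}$ is even and indices are taken modulo $L$. Odd rulers are on the left and even rulers on the right. Their proper labels are $1,z,z(z-1)$. Add the arcs $O\to R_1$ and $R_i\to R_{i+1}$.

For a pair of blocks, I specify $W$ on proper labels through the polynomial $\sum W(\ell,\ell')\,\ell\,\ell'$. Primes mark the variables of the second block.

| Pair of blocks | Polynomial |
|---|---|
| $O\to R_1$ | $z'^2$ |
| $R_i\to R_{i+1}$, for $i<L$ | $(z'-z)^2$ |
| $R_L\to R_1$ | $(z'-z-1)^2$ |
| $(R_i,R_{i+3})$ | $(z'-z-1)(z'-z-2)$ |
| $O\to Z_0$ | $\sum_{q\in Q}(q(k')-q(0))^2$ |
| $Z_0\to Z_i$, for $i=1,2$ | $\sum_{q\in Q}(q(k')-q(\sigma_ik))^2$ |
| other arcs between $Z$-blocks | $\sum_{q\in Q}(q(k')-q(k))^2$ |
| $(R(Z,q),Z)$ | $(q(k')-z)(q(k')-z+1)$ |
| $(T_1,Z_4)$ | $F(k')$ |

Here, for each $Z$-block $Z$ and each $q\in Q$, the block $R(Z,q)$ is a ruler on the side opposite to $Z$. For a given $Z$, different $q$ use different rulers. Since $L\ge8$, no unordered pair of blocks appears twice in the table. Finally, for the null label of $T_1$ and a monomial $\ell$ of $Z_4$, let $W(\bot,\ell)$ be the coefficient of $\ell$ in $G$.

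Say that a random label *represents* a point if its functional is a positive multiple of evaluation at that point. Suppose that $x$ represents a point and is independent of $x'$. Except in the last row of the table, $\mathbb E\,W(x,x')$ is then a positive multiple of the value that $x'$ gives to the listed polynomial, with the point substituted for the unprimed variables.

For the last row, suppose that $x'$ in $Z_4$ represents $k$, and that $x$ in $T_1$ is proper with probability $\lambda$. Then $\mathbb E\,W(x,x')$ is a positive multiple of

$$\lambda F(k)+(1-\lambda)G(k).\tag{7}$$

*Step 1: Constructing a solution.* Suppose that $vF+(1-v)G\ge0$ on $\mathbb N^d$. All labels are nonnegative at points with coordinates in $\mathbb N$, and the labels include $1$. Hence each such point is represented by a distribution that is proper with probability $v$.

Choose independent labels, each proper with probability $v$. For a path ending in a $Z$-block, let $x_w$ represent $k(w)$. For a path ending in a ruler, let it represent the number of times that the path has used $R_L\to R_1$. Each arc polynomial then vanishes for a parent and its child. Apart from the last row, each polynomial in the table is a sum of squares or a product of consecutive integers. The last row is covered by (7). This is a solution of level $v$.

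*Step 2: The rulers count.* Now take any solution. I show by induction on $j\in\mathbb N$ that every ruler has a path whose label represents $j$.

Suppose that this holds for all smaller integers. Then every label $x_w$ in a ruler $R_i$ satisfies

$$\langle x_w,(z-l)(z-l-1)\rangle\ge0\qquad\text{for }l=-1,0,\dots,j.$$

For $l=-1$ and $l=0$, the polynomial is a nonnegative combination of labels. For $l\ge1$, use the label in $R_{i-3}$ that represents $l-1$. The cases $l=j-1$ and $l=j$ are the two products in (4), with $q=z$.

If $j=0$, take the child of the root in $R_1$. Otherwise, take the child in $R_1$ of a path in $R_L$ whose label represents $j-1$. The child's label $x$ satisfies $\langle x,(z-j)^2\rangle=0$. By (5), its functional is $\langle x,1\rangle$ times evaluation at $j$. The functional is not zero, because $\Pr(x\neq\bot)>0$. So $x$ represents $j$. The same argument carries $j$ along the arcs to $R_2,\dots,R_L$.

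*Step 3: The $Z$-blocks compute.* By Step 2, each ruler $R(Z,q)$ has labels representing every $j\in\mathbb N$. Those representing $j$ and $j+1$ show that every label $x_w$ in $Z$ gives nonnegative values to both products in (4). This holds for all $q\in Q$ and $j\in\mathbb N$.

I claim that $x_w$ represents $k(w)$, by induction on the length of $w$. The equality between $w$ and its parent reads

$$\sum_{q\in Q}\big\langle x_w,\big(q-q(k(w))\big)^2\big\rangle=0 .$$

By Example 1, every term is nonnegative, and hence zero. By (5), $\langle x_w,q^2\rangle=q(k(w))^2\langle x_w,1\rangle$ for every $q\in Q$. The squares span the space and the functional is not zero. This proves the claim.

Thus (7) is nonnegative for every $k\in\mathbb N^d$, where $\lambda>0$ is the probability that the label in $T_1$ is proper. In a solution of level $v$ we have $\lambda=v$. If $G=0$, we obtain $F\ge0$ whatever $\lambda$ is. ∎

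*Proof of Lemma 3.* Let $\psi(k)$ be the vector of monomials of degree at most $2D$, evaluated at $k$. There are nonnegative integer matrices $M_1,M_2$ with $\psi(\sigma_ik)=M_i\psi(k)$. Let the integer $K$ exceed all their column sums.

Let $\mathcal I$ consist of these monomials and one absorbing element. For $i=1,2$, define a transition probability on $\mathcal I$ by $\tau_i(\ell'|\ell)=M_i(\ell',\ell)/K$ between monomials, with the remaining probability going to the absorbing element. If a distribution equals $c\,\psi(k)$ on the monomials, its image under $\tau_i$ equals $(c/K)\,\psi(\sigma_ik)$ there. The point mass on the monomial $1$ is $\psi(0)$.

The proper labels of $Z_0,Z_3,Z_4$ are the elements of $\mathcal I$. Those of $Z_1,Z_2$ are the pairs in $\mathcal I^2$. For each $u\in\mathcal I$, add a left block $U_u$ with the single proper label $1$, and an arc $O\to U_u$.

On every arc other than $O\to T_0$, set $W=0$ if both labels are null, or if both are proper and agree. Set $W=1$ otherwise. Agreement is defined as follows, for $i=1,2$.

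- On $O\to T_1$ and $O\to U_u$, proper labels always agree.
- On $O\to Z_0$, the label of $Z_0$ must be the monomial $1$.
- On $Z_0\to Z_i$, the label of $Z_0$ must be the first coordinate of the pair.
- On $Z_i\to Z_3$, the label of $Z_3$ must be the second coordinate.
- On $Z_3\to Z_4$ and $Z_4\to Z_0$, the labels must be equal.

For the blocks $(U_u,Z_i)$ with $i=1,2$, set

$$W\big(1,(\ell,\ell')\big)=\mathbf 1\{\ell'=u\}-\tau_i(u|\ell).$$

For $(T_1,Z_4)$, let $W(1,\ell)$ be the coefficient of the monomial $\ell$ in $F$.

Take any solution. On arcs $W$ is nonnegative, so each equality between a parent and its child holds almost surely. Hence, up to null sets, all labels outside $T_0$ are proper on the same event $\Lambda$, and they agree along arcs there. This event has positive probability. Condition on it.

For a random label $(\ell,\ell')$ in $Z_i$, the blocks $U_u$ give

$$\Pr(\ell'=u\mid\Lambda)\ge\mathbb E[\tau_i(u|\ell)\mid\Lambda]\qquad\text{for all }u\in\mathcal I .$$

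Both sides sum to one, so these are equalities. By induction, for each path $w$ ending in $Z_0$, $Z_3$, or $Z_4$, the conditional law of $x_w$ on the monomials is a positive multiple of $\psi(k(w))$. The inequalities for $(T_1,Z_4)$ now give $F\ge0$ on $\mathbb N^d$.

Conversely, suppose that $F\ge0$ on $\mathbb N^d$. Define proper labels recursively, making them agree along arcs. On entering $Z_i$ for $i=1,2$, draw the second coordinate from $\tau_i(\cdot|\ell)$, where $\ell$ is the first. The inequalities for pairs of blocks joined by an arc hold because $W\ge0$ there. Those for $(U_u,Z_i)$ hold with equality. Those for $(T_1,Z_4)$ follow from $F\ge0$. This is a solution of level one. ∎

### A.3. The value of private communication

*Proof of Theorem 4.* Take the scheme for $F=F_e$. In the standard model it comes from Lemma 2 with $G=0$, and in the sunspot model from Lemma 3. By (1), it has a solution of level one if $e$ does not halt, and no solution if $e$ halts. Its graph and labels do not depend on $e$. Neither does the environment of Lemma 1.

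Choose an injective $\phi:A\to3\mathbb Z$ with $\phi(o)=0$ and with its maximum at $h$. Make it negative on null actions. Of the two actions carrying each proper label, make it positive on one and negative on the other. Identify each action $a$ with the integer $\phi(a)$.

Choose a rational $\epsilon>0$ with $\epsilon|W|\le1/2$. Let $C_e=1+\epsilon W$ for actions on opposite sides, where $W$ is evaluated at their labels. Let $C_e=0$ otherwise. This pair is admissible. The utility (2) is strictly increasing, because actions differ by at least $3$ and $0\le C_e\le3/2$.

Suppose that $v>0$ is an equilibrium payoff, and take $(y_w)$ from Lemma 1. Since $C_e=1$ on the pair $(O,T_0)$, the equality on that arc gives $v=1$. The conditions on $C_e$ in (3) then become the conditions on $W$ in Definition 2. Each $y_w$ is proper with positive probability, because $\mathbb E\,\phi(y_w)>0$. So the labels form a solution, and $e$ does not halt.

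Conversely, take a solution of level one. Given each realized label, choose between its two actions with an independent coin, so that the conditional mean of $\phi$ is $1$. This gives (3) with $v=1$.

Finally, the proofs of Lemmas 2 and 3 show that every solution contains, for each $k\in\mathbb N^d$, a label whose law on the monomials is a positive multiple of their values at $k$. These laws are distinct. By the last assertion of Lemma 1, finitely many private messages cannot yield a positive payoff. ∎

*Proof of Proposition 5.* For the first part, use Salcedo's random target audience. In state $0$, the sender recommends $h$ to two receivers chosen uniformly, and $o$ to the others. In every other state she recommends $h$ to everybody. A recommendation of $o$ reveals state $0$. A recommendation of $h$ gives that state probability $4/(n+4)\le4/9$. Both are obeyed. The sender always obtains her highest possible utility, $2\max A$, so this is an optimal equilibrium. Subtract the value in Theorem 4.

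For the second part, use the extension of (2) to $n$ receivers, with $\phi$ and $C_e$ as above. Renumber the actions so that $o$ is the lowest, leaving all utilities unchanged. The sender's utility is then a function of the three highest actions, and this function does not depend on $n$. Lemma 1 holds for every $n$, so the proof of Theorem 4 gives the value. ∎

*Proof of Theorem 6.*

*Step 1: Every upper semicomputable number is a value.* Let $\rho$ be such a number. Adding a rational constant to $u_S$ shifts the value by that constant, so assume that $\rho\in(0,1)$. The set

$$S=\{(s,t)\in\mathbb N^2: t\ge1,\ s/(s+t)>\rho\}$$

is computably enumerable. Let $P(s,t,k)$ be a polynomial that defines it. Apply Lemma 2 to $F=t(P^2-1)$ and $G=s$, in the variables $(s,t,k)$.

For $v\in(0,1]$, the inequality $vF+(1-v)G\ge0$ is automatic where $P\ne0$. Where $P=0$, it says that $v\le s/(s+t)$. Hence a solution of level $v$ exists exactly when $v\le\rho$.

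In Lemma 1, let $\phi=1$ on proper actions and $\phi=0$ on all others. For actions on opposite sides, let

$$C(a,a')=\tfrac12\big(\phi(a)+\phi(a')\big)+\epsilon W,$$

where $\epsilon>0$ is rational and $\epsilon|W|\le1/2$. This is nonnegative, because $W(\bot,\bot)=0$. Condition (3) says exactly that the labels form a solution of level $v$. Thus $v^*=\rho$.

*Step 2: A compact description of equilibria.* Now take any finite game in the standard model. Let $X=\Delta A$, extend $u_S$ multilinearly to $X^n$, and let $J=\{1,\dots,|\Theta|\}$. Consider distributions $\nu$ on $\Theta\times J\times X^n$ with marginal $\pi_0$ on $\Theta$. Let $K_r(j)$ be the set of $x$ such that $(j,x)$ is in the support of the law of $(j,x_r)$. Call $\nu$ an *$\epsilon$-certificate* for $v$ if:

- **(a)** $\int\chi(j,x_r)\,x_r(a)\,[u_R(a,\theta)-u_R(a',\theta)]\,d\nu\ge0$ for all $r,a,a'$ and all continuous $\chi\ge0$.
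- **(b)** $u_S\le v+\epsilon$ on $\prod_rK_r(j)$ for every $j$.
- **(c)** $\int u_S\,d\nu\ge v-\epsilon$.

Condition (a) says that, almost surely, $x_r$ is supported on actions that are optimal given $(j,x_r)$. I claim that $v$ is an equilibrium payoff if and only if it has a $0$-certificate.

Given an equilibrium, condition on $m_0$ and replace each private message by the mixed action that it induces. For almost every $m_0$, the conditional law satisfies (a) and (c) with $\epsilon=0$. It also satisfies (b), because each support lies in the closure of the set of mixed actions that the sender can induce with this $m_0$.

The prior is the mean of the state marginals of these laws. The mean of a bounded random vector lies in the convex hull of any set that contains the vector almost surely. By Carathéodory's theorem, the prior is a convex combination of at most $|\Theta|$ of these marginals. Index the corresponding laws by $j$ and mix them. This gives a $0$-certificate.

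Conversely, given a $0$-certificate, send $j$ publicly and a Borel code for $x_r$ privately. Almost every message is *regular*, meaning that $x_r\in K_r(j)$ and $x_r$ is a best response to the posterior. Receivers obey regular messages. They treat an unused public message as a fixed used one. They treat an irregular private message as a fixed regular one with the same $j$. By (b), no profile yields more than $v$. By (c), almost every profile sent yields $v$. This proves the claim.

*Step 3: Upper bounds.* For an integer $T\ge1$, let $X_T$ be the set of mixed actions whose probabilities are multiples of $1/T$. Let $\epsilon_T=2n|A|\max|u_S|/T$. Define $v_T$ as the largest $v$ that has an $\epsilon_T$-certificate supported on $\Theta\times J\times X_T^n$. To compute it, enumerate the possible sets $K_r(j)\subseteq X_T$. For each choice, maximize $v$ by linear programming over the distributions supported on those sets.

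Round any $x\in X$ down to multiples of $1/T$, and give the remainder to the first action in its support. This moves $x$ by at most $2|A|/T$ in the $\ell_1$ norm and does not enlarge its support. Rounding therefore turns a $0$-certificate into an $\epsilon_T$-certificate on the grid. Hence $v_T$ is well defined and $v_T\ge v^*$.

Take a subsequence along which $v_T$ tends to $\limsup v_T$ and the certificates converge weakly. Conditions (a) and (c) pass to the limit. So does (b), because each point in the support of a weak limit is a limit of points in the supports of the sequence. The limit is a $0$-certificate for $\limsup v_T$. Thus $v_T\to v^*$, and $v^*$ is attained. This also shows that $v^*=\inf_Tv_T$ is upper semicomputable. ∎

### A.4. Extension to a binary state

*Proof of Theorem 7.* Take the scheme used in the proof of Theorem 4. In both models, it has $W\ge0$ whenever one of the labels is null.

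Add *hub* blocks, at least one on each side, until both sides have the same number $\kappa\ge2$ of blocks. A hub has one proper label, and $W=0$ for every pair that involves a hub. Add an arc from every block, hubs included, to each hub on the opposite side. Paths and solutions still refer to the original scheme.

There is one receiver for each block. Describe a belief by the probability of state 1, and apply the construction of Section A.1 to the beliefs

$$0,\qquad\frac1{\kappa+1},\qquad\frac\kappa{\kappa+1},\qquad1 .$$

Each left proper label is a proper action at $\kappa/(\kappa+1)$. Each right proper label is a proper action at $1/(\kappa+1)$. Call all actions at $0$ and at $1$ idle.

The label $\ell_B$ of receiver $B$ is his action if that action is a proper label of block $B$. Otherwise it is $\bot$. Let $\lambda(\ell)=1$ for proper labels and $\lambda(\bot)=0$. Set

$$g(\ell,\ell')=\lambda(\ell)+\lambda(\ell')-1-W(\ell,\ell').$$

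This is positive only if both labels are proper. The sender's utility depends on the set of receivers who are not idle.

- If the set consists of two receivers $B,B'$ on opposite sides, it is $g(\ell_B,\ell_{B'})$.
- If it consists of one receiver $B$ and the whole opposite side, it is the average of $g(\ell_B,\ell_{B'})$ over the successors $B'$ of $B$.
- Otherwise it is zero.

A babbling equilibrium in which all receivers take the same action yields zero.

*Necessity.* Fix an equilibrium with payoff $v>0$. Call a left receiver active if his belief is $\kappa/(\kappa+1)$, and a right receiver active if it is $1/(\kappa+1)$. Let $N$ be the number of active left receivers. By (P1), $1\le N\le\kappa$ almost surely. Bayes' rule gives

$$\mathbb E[N\mid\theta=1]=\kappa\,\mathbb E[N\mid\theta=0].$$

Hence $N=1$ in state 0 and $N=\kappa$ in state 1, almost surely. The same holds on the right, with the states exchanged. An inactive receiver therefore learns the state almost surely, and is idle by (P2). An active receiver is never idle.

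Apply Lemma 8 to the event on which these statements hold and the profile yields $v$. Fix a public message that occurs in $E^*$. Every active message occurs in both states, so every receiver has an active message. Every receiver also has an idle message, which occurs when another receiver is the only active one on his side.

The sender can thus send any two active messages on opposite sides and make everybody else idle. For the induced labels, this gives $\mathbb E\,g(x,x')\le v$.

Each active message $x$ occurs in an outcome where it is the only active one on its side. The payoff there is $v$, and it is an average of terms that are at most $v$. So every successor block has an active message $x'$ with $\mathbb E\,g(x,x')=v$.

Apply this to a hub. We obtain $\mathbb E\lambda(x)+\mathbb E\lambda(x')-1=v$. Any other active message $\tilde x$ on the side of $x$ satisfies $\mathbb E\lambda(\tilde x)+\mathbb E\lambda(x')-1\le v$. Thus $\mathbb E\lambda$ is constant on each side, and the two constants add up to $1+v$. It follows that both are positive, that $v\le1$, and that $\mathbb E\,g=v-\mathbb E\,W$ for all pairs on opposite sides.

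Starting from an active message of the root and following the original arcs, we obtain a solution. So $e$ does not halt.

*Sufficiency.* Suppose that $e$ does not halt, and take a solution of level one. The messages of each original block are the paths that end in it. Each hub has one message, whose label is its proper label. Every receiver also has a blank message.

For a message $w$ and a block $B'$ on the opposite side, choose a message $s(w,B')$ of $B'$. Take the child of $w$ in $B'$ if there is one, and any fixed message of $B'$ otherwise.

Consider the Markov chain that moves from $w$ to $s(w,B')$, with $B'$ uniform on the opposite side. At each step it moves to any given opposite hub with probability $1/\kappa$. Hence the expected return time to a hub is finite, and the chain has a stationary distribution $\xi$. Each block has mass $1/(2\kappa)$.

In state 0, the sender draws a left message $w$ with probability $2\xi(w)$ and sends it to its receiver. She sends $s(w,B')$ to each right receiver $B'$, and blank messages to the others. In state 1, she does the same with the sides exchanged.

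By stationarity, a left message $w$ has probability $2\kappa\,\xi(w)$ in state 1. Its posterior is therefore $\kappa/(\kappa+1)$. Likewise, a right message has posterior $1/(\kappa+1)$. So it is optimal to respond with the prescribed random label. A blank message reveals the state and induces an idle action. Unused private messages are treated as blank, and the public message is ignored.

Every message profile yields either zero or an average of terms $1-\mathbb E\,W\le1$. Every profile that is sent yields exactly $1$. This is an equilibrium with payoff one. ∎
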